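\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[width=5.64in,height=7.91in,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\def\Hom{{\rm Hom}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\O{{\mathcal O}}
\def\pair#1#2{\langle #1,#2\rangle}

\title[Toric Hirzebruch class via the regular character]
{Positivity of the toric Hirzebruch class\\ via the regular character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Weber's positivity theorem for the local
equivariant Hirzebruch class of a simplicial toric variety. The numerator of
the class is determined by its values on a finite subgroup of the torus, and
there it is the character of the regular representation. The lattice point
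formula and Rychlewicz's theorem for arbitrary cones follow from the same
lemmas.
\end{abstract}

\maketitle

The purpose of this note is to derive the positivity theorem
\cite[Theorem 13.1]{We} directly from the defining properties of the
Hirzebruch class. An affine simplicial toric variety is a branched covering of
$\C^n$, with a finite abelian Galois group $G$. We push the class of the open
orbit down to $\C^n$ and write it as a sum over the fixed points of any toric
resolution. The sum does not have to be computed. Its shape shows that the
numerator of the class is a Laurent polynomial $Q$ such that
\begin{itemize}
\item $Q$ has at most one monomial for each character of $G$,
\item $Q(1)=|G|$, and $Q(g)=0$ for all other $g\in G$.
\end{itemize}
By orthogonality of characters the coefficients of $Q$ are equal to $1$, and
positivity follows. The proof is complete at the end of \S\ref{simp}.
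Non-simplicial cones are treated in \S\ref{general}.

\tableofcontents

\section{The positivity theorem}\label{statement}

Let $\T=(\C^*)^n$ with $n\geq1$, and let $M=\Hom(\T,\C^*)$. Fix a strictly
convex rational polyhedral cone $\sigma\subset\Hom(\C^*,\T)\otimes\R$ of
dimension $n$. Let $X={\rm Spec}\,\C[\sigma^\vee\cap M]$ and let
$\O\subset X$ be the open orbit. Choose nonzero generators $w_1,\dots,w_N$ of
the semigroup $\sigma^\vee\cap M$, listed so that $w_1,\dots,w_k$ are the
primitive vectors on the rays of $\sigma^\vee$. They embed $X$ in the
representation $\C^N$ with weights $w_1,\dots,w_N$. The cone is simplicial if
and only if $k=n$.

Equivariant cohomology is completed, so that
$H^*_\T(pt)=\Q[[t_1,\dots,t_n]]$ for any basis $t_1,\dots,t_n$ of $M$. The
product of the weights of a representation $V$ is denoted by $eu(V)$. For
$m\in M$ we put
$$T^m=e^{-m},\qquad S_m=T^m-1,\qquad\text{and}\qquad \delta=-1-y\,.$$

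\begin{theorem}[\cite{We}, Theorem 13.1]\label{main}
Suppose that $\sigma$ is simplicial. Then
$$\frac{td^\T_y(\O\hookrightarrow\C^N)_{|0}}{eu(\C^N)}
=\delta^n\,\frac{P(S_{w_1},\dots,S_{w_N})}{S_{w_1}\cdots S_{w_n}}\,,$$
where $P$ is a polynomial with nonnegative integer coefficients. More
precisely, $P(S_{w_1},\dots,S_{w_N})=\sum_{m\in\Pi}T^m$, where
$$\Pi=M\cap\{a_1w_1+\dots+a_nw_n\;:\;0<a_i\leq1\}\,.$$
\end{theorem}

The division by the Euler class is implicit in the statement in \cite{We} and
explicit in the example preceding it.

Weber obtains this theorem from a formula expressing the local class as an
infinite sum over lattice points \cite[Theorem 11.3]{We}. That formula is
deduced from the computation by Brylinski and Zhang \cite[Theorem 9.4]{BZ} of
the equivariant Baum--Fulton--MacPherson class of a singular toric variety.
Thus it depends on the singular Riemann--Roch theorem and on the behaviour of
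lattice sums under subdivision. It also needs the agreement of that class with
$td^\T_0$, which comes from the fact that toric singularities are rational and
hence Du Bois \cite[\S14]{We}. Rychlewicz \cite{Ry} extended positivity to all
cones, taking Weber's formula as an input. The formula is also available
through the sheaves of Zariski differential forms, by the work of Cappell,
Maxim, Sch\"urmann and Shaneson \cite{CMSS}, which builds on \cite{MS}. For
quotient singularities Donten-Bury and Weber \cite{DW} identify the local class
with an extended Molien series.

None of these results is used here. The proof of Theorem \ref{main} involves
no Riemann--Roch theorem, no cohomology of coherent sheaves and no infinite
lattice sums.

\section{Recollection of the tools}\label{tools}

We need three general facts.

\medskip\noindent{\it The Hirzebruch class} (\cite{BSY}, \cite[\S7]{We}). For an
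equivariant map $\varphi:Z\to V$ to a smooth variety, the class
$td^\T_y(Z\to V)\in H^*_\T(V)[y]$ is characterized by two rules. It is additive
when $Z$ is split into a closed invariant subvariety and its complement. If $Z$
is smooth and $\varphi$ is proper, it is equal to $\varphi_*td^\T_y(Z)$, where
$$td^\T_y(Z)=\prod_i x_i\,\frac{1+y\,e^{-x_i}}{1-e^{-x_i}}$$
and $x_i$ are the equivariant Chern roots of the tangent bundle.

\medskip\noindent{\it Localization} (\cite{AB}). Let $V$ be a representation
with nonzero weights, let $Z$ be smooth with $Z^\T$ finite, and let
$\varphi:Z\to V$ be proper and equivariant. Then for $a\in H^*_\T(Z)$
\begin{equation}\label{loc}
\frac{(\varphi_*a)_{|0}}{eu(V)}=\sum_{p\in Z^\T}\frac{a_{|p}}{eu(T_pZ)}\,.
\end{equation}
Compactness of $Z$ is not needed. Indeed, after inverting the nonzero
characters the restriction to $Z^\T$ is injective \cite[Theorem 4.4]{Qu}, so
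$a=\sum_p i_{p*}(a_{|p}/eu(T_pZ))$, and it remains to apply $\varphi_*$.

\medskip\noindent{\it Toric resolution} (\cite[\S2.4, \S2.6]{Fu}). The cone
$\sigma$ can be subdivided into a fan whose maximal cones $\tau$ are spanned by
lattice bases. The toric variety $Y$ of this fan is smooth, and the map
$Y\to X$ is proper and identifies the open orbits. Let $B_\tau\subset M$ be the
basis dual to the one spanning $\tau$. The variety $Y$ is covered by invariant
charts $U_\tau\simeq\C^n$ with weights $B_\tau$. In each chart $\O$ is the
complement of the coordinate hyperplanes.

\section{The fixed point sum and its numerator}\label{sum}

In this section $\sigma$ need not be simplicial. Fix a resolution $Y$ and set
$$F=\sum_\tau\prod_{u\in B_\tau}\frac{T^u}{1-T^u}\,,\qquad
\Delta=\prod_{i=1}^k(1-T^{w_i})\,,\qquad Q=\Delta\cdot F\,.$$
The power series $T^m$ are linearly independent, so they span a ring of Laurent
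polynomials. We may therefore treat $F$, $\Delta$ and $Q$ as rational functions
on $\T$, with $T^m(z)=m(z)$. The value of a Laurent polynomial at $1\in\T$ is
the constant term of the corresponding power series.

\begin{lemma}\label{fix}
For any proper equivariant map from $X$ to a representation $V$ with nonzero
weights
$$\frac{td^\T_y(\O\to V)_{|0}}{eu(V)}=(1+y)^nF\,.$$
\end{lemma}

\begin{proof}
Let $\varphi:Y\to V$ be the induced map. Let $D_i$ be the components of
$Y\setminus\O$, and let $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=Y$. By
additivity
\begin{equation}\label{incl}
td^\T_y(\O\to V)=\sum_I(-1)^{|I|}(\varphi_{|D_I})_*td^\T_y(D_I)\,.
\end{equation}
Apply (\ref{loc}) to each term. In the chart $U_\tau$ the nonempty $D_I$ are
the coordinate subspaces, so the origin of this chart contributes
\[\prod_{u\in B_\tau}\left(\frac{1+y\,T^u}{1-T^u}-1\right)
=(1+y)^n\prod_{u\in B_\tau}\frac{T^u}{1-T^u}\,.\qedhere\]
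\end{proof}

Besides the embedding in $\C^N$ we will use the map $X\to\C^k$ given by
$w_1,\dots,w_k$. It is finite, hence proper, because every $w_j$ has a positive
multiple in the semigroup generated by $w_1,\dots,w_k$. If $k=n$, then on the
open orbit it is the quotient map by the finite group
$$G=\{g\in\T\;:\;w_1(g)=\dots=w_n(g)=1\}\,.$$

\begin{lemma}\label{poly}
The function $Q$ is a Laurent polynomial. If $k=n$, then $Q(1)=|G|$.
\end{lemma}

\begin{proof}
By Lemma \ref{fix} with $y=0$,
$$Q=td^\T_0(\O\to\C^k)_{|0}\cdot\prod_{i=1}^k\frac{1-e^{-w_i}}{w_i}$$
is a power series. Write $Q=A/B$, where $A$ is a Laurent polynomial and $B$ is
a product of as few factors $1-T^u$ as possible, with each $u$ primitive.
Suppose that such a factor occurs, and take a basis of $M$ with $t_1=u$.
Setting $t_1=0$ in $A=BQ$ shows that $A$ vanishes for $T^u=1$. So the factor
can be cancelled, a contradiction. Hence $B=1$.

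If $k=n$, the term of (\ref{incl}) indexed by $I$ lives in degrees $\geq2|I|$.
The constant term of $Q$ is therefore $\varphi_*1=\deg\varphi=|G|$.
\end{proof}

\begin{lemma}\label{lim}
Let $v:\C^*\to\T$ be a nonzero lattice vector of $\sigma$ and let $z\in\T$ be
generic. Then $F(v(s)z)$ tends to $0$ as $s\to0$ and is bounded as
$s\to\infty$.
\end{lemma}

\begin{proof}
The factor $T^u/(1-T^u)$ becomes $cs^a/(1-cs^a)$, where $a=\pair uv$ and
$c=u(z)\neq1$. It has finite limits at $0$ and $\infty$, and the limit at $0$
is zero if $a>0$. Every $B_\tau$ contains some $u$ with $\pair uv>0$, since
otherwise $-v\in\tau\subset\sigma$, contrary to strict convexity.
\end{proof}

\begin{example}\rm
For the singularity $A_1$ we have $n=k=2$, $N=3$ and $w_1+w_2=2w_3$. The
minimal resolution has two charts, with weights $\{w_1,w_3-w_1\}$ and
$\{w_2,w_3-w_2\}$. Write $a,b,c$ for $T^{w_1},T^{w_2},T^{w_3}$, so that
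$ab=c^2$. Then
$$F=\frac a{1-a}\cdot\frac c{a-c}+\frac b{1-b}\cdot\frac c{b-c}
=\frac{c+c^2}{(1-a)(1-b)}\,.$$
The group $G$ consists of the two points $a=b=1$, $c=\pm1$. At these points
$Q=c+c^2$ takes the values $2$ and $0$.
\end{example}

\section{Positivity for simplicial cones}\label{simp}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{poly} we can write $Q=\sum c_mT^m$, a finite sum.

\smallskip\noindent{\it The exponents of $Q$ lie in $\Pi$.}
Let $v_i\in\sigma$ be a lattice vector with $\pair{w_j}{v_i}=0$ for $j\neq i$
and $d_i=\pair{w_i}{v_i}>0$. For generic $z$ the function $\Delta(v_i(s)z)$ is
a polynomial in $s$ of degree $d_i$. By Lemma \ref{lim}
$$Q(v_i(s)z)=\sum_m c_m\,m(z)\,s^{\pair m{v_i}}$$
tends to zero at $s=0$ and is $O(|s|^{d_i})$ at infinity. As $z$ is generic,
$c_m\neq0$ implies $0<\pair m{v_i}\leq d_i$. These inequalities for
$i=1,\dots,n$ say that $m\in\Pi$.

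\smallskip\noindent{\it The function $Q$ vanishes at every $g\in G$, $g\neq1$.}
Restrict to the curve $s\mapsto g\exp(s\xi)$, where $\pair u\xi\neq0$ for all
$u\in\bigcup_\tau B_\tau$. All $n$ factors of $\Delta$ vanish at $s=0$. The
function $T^u/(1-T^u)$ has a simple pole there if $u(g)=1$ and is regular
otherwise. Since $B_\tau$ generates $M$, some $u\in B_\tau$ satisfies
$u(g)\neq1$. Thus each summand of $F$ has a pole of order at most $n-1$, and
$Q(g)=0$.

\smallskip\noindent{\it Conclusion.}
The set $\Pi$ contains exactly one representative of each element of
$M/(\Z w_1+\dots+\Z w_n)$, which is the character group of $G$. By
orthogonality of characters and Lemma \ref{poly}, for $m\in\Pi$
$$c_m=\frac1{|G|}\sum_{g\in G}Q(g)\,m(g)^{-1}=\frac{Q(1)}{|G|}=1\,.$$
Now Lemma \ref{fix} for $V=\C^N$ gives
$$\frac{td^\T_y(\O\hookrightarrow\C^N)_{|0}}{eu(\C^N)}
=(1+y)^n\,\frac Q\Delta
=\frac{\delta^n}{S_{w_1}\cdots S_{w_n}}\sum_{m\in\Pi}T^m\,.$$
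Every $m\in\Pi$ lies in $\sigma^\vee$, so $m=\sum_{j=1}^Nb_jw_j$ with integers
$b_j\geq0$. Hence $T^m=\prod_j(1+S_{w_j})^{b_j}$ has nonnegative coefficients.
\end{proof}

\section{Arbitrary cones}\label{general}

The lattice point formula, which was the starting point in \cite{We} and
\cite{Ry}, can also be read off from \S\ref{sum}. The series below converge
absolutely in the region of $\T$ where all $|T^{w_i}|<1$, and they stand for
the rational functions which they define there. The relative interior of a
cone is denoted by $int$.

\begin{theorem}[\cite{We}, \S11]\label{lattice}
For any $\sigma$ as in \S\ref{statement} we have
$F=\sum_{m\in M\cap\, int(\sigma^\vee)}T^m$ and
$$\frac{td^\T_y(X\hookrightarrow\C^N)_{|0}}{eu(\C^N)}
=\sum_{\gamma\text{ \rm face of }\sigma^\vee}(1+y)^{\dim\gamma}
\sum_{m\in M\cap\, int(\gamma)}T^m\,.$$
\end{theorem}

\begin{proof}
For a nonzero lattice vector $v\in\sigma$ the function $\Delta(v(s)z)$ is a
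polynomial in $s$. By Lemma \ref{lim} every exponent $m$ of $Q$ satisfies
$\pair mv>0$, so it lies in $int(\sigma^\vee)$. Expanding $1/\Delta$ in
geometric series we get $F=\sum a_mT^m$, with all exponents in
$int(\sigma^\vee)$.

To find $a_m$, choose $\xi\in int(\sigma)$ with $\pair u\xi\neq0$ for all
$u\in\bigcup_\tau B_\tau$. We compare Fourier expansions on the compact torus
defined by $|T^m|=e^{-\pair m\xi}$, $m\in M$. There
$$\frac{T^u}{1-T^u}=\sum_{j>0}T^{ju}\quad\text{if }\pair u\xi>0\,,\qquad
\frac{T^u}{1-T^u}=-\sum_{j\leq0}T^{ju}\quad\text{if }\pair u\xi<0\,.$$
A lattice point $m\in int(\sigma^\vee)$ has positive coordinates in every basis
$B_\tau$, because $\tau\subset\sigma$. So $T^m$ occurs in the summand of $F$
indexed by $\tau$ exactly when $\pair u\xi>0$ for all $u\in B_\tau$, and then
with coefficient $1$. This condition means $\xi\in\tau$, which holds for
exactly one $\tau$. Hence $a_m=1$.

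The orbits of $X$ correspond to the faces $\gamma$ of $\sigma^\vee$. The
closure of an orbit is ${\rm Spec}\,\C[\gamma\cap M]$, a toric variety for the
quotient torus with character lattice $M\cap{\rm span}(\gamma)$. The proof of
Lemma \ref{fix} is unchanged when $\T$ acts through such a quotient, and the
orbit $\{0\}$ contributes $1$. Adding over the orbits we obtain the second
formula.
\end{proof}

\begin{corollary}[\cite{Ry}, Theorem 8.5]\label{all}
For any $\sigma$ as in \S\ref{statement} there is a polynomial $P$ with
nonnegative integer coefficients such that
$$\frac{td^\T_y(\O\hookrightarrow\C^N)_{|0}}{eu(\C^N)}
=\delta^n\,\frac{P(S_{w_1},\dots,S_{w_N})}{S_{w_1}\cdots S_{w_k}}\,.$$
\end{corollary}

\begin{proof}
We use the standard decomposition into half-open cones, see \cite{KV}.
Triangulate $\sigma^\vee$ without adding rays, and take $q\in int(\sigma^\vee)$
outside the hyperplanes spanned by the cones of dimension $n-1$. A point $m$
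lies in $int(\sigma^\vee)$ if and only if some maximal cone of the
triangulation contains $m-\varepsilon q$ for all small $\varepsilon>0$, and
then this cone is unique. For the cone spanned by $\{w_j\}_{j\in J}$ write
$m=\sum a_jw_j$ and $q=\sum q_jw_j$. The condition reads: $a_j>0$ if $q_j>0$,
and $a_j\geq0$ if $q_j<0$. Let $\Pi_J\subset\sigma^\vee$ be the finite set of
lattice points with $a_j\in(0,1]$ in the first case and $a_j\in[0,1)$ in the
second. By Theorem \ref{lattice}
$$(1+y)^nF=\delta^n\sum_J\frac{\sum_{m\in\Pi_J}T^m}{\prod_{j\in J}S_{w_j}}\,.$$
Pass to the common denominator, expand each $T^m$ as in \S\ref{simp}, and apply
Lemma \ref{fix}.
\end{proof}

As Rychlewicz pointed out, it follows that the four-dimensional cone proposed
in \cite[\S13]{We} is not a counterexample to positivity.

\section{Comparison with known methods}

The theorems above are known, and several steps of the proofs have
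predecessors. The computation in a chart in Lemma \ref{fix} is the one made in
\cite[\S8 and Lemma 11.1]{We}. Controlling a fixed point sum by the absence of
poles and by its limits at $0$ and $\infty$ is the rigidity argument of Atiyah
and Hirzebruch \cite{AH}. The bound on the exponents of $Q$ is an elementary
instance of the Newton polytope property of motivic Chern classes, due to
Feh\'er, Rim\'anyi and Weber \cite[\S4]{FRW}. Following Okounkov's axioms for
stable envelopes, they use such bounds to characterize the classes of orbits.

As an identity between rational functions, the first formula of Theorem
\ref{lattice} is a form of Brion's theorem \cite{Br}. Its usual proofs go
through equivariant $K$-theory, or through identities between indicator
functions of cones together with a summation map which kills the cones
containing a line, see \cite{BHS}. The expansion in a generic direction used in
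\S\ref{general} is that of Lawrence and Varchenko, also described in
\cite{BHS}.

The step which we have not met in the literature is the restriction to $G$. The
half-open box $\Pi$ is just small enough for this restriction to lose no
information. The values of $Q$ on $G$ then come from the degree of a covering
and from counting the order of a pole.

\end{document}
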